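\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\ha}{\widehat a}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf Optimal quantified comparisons for semilinear elliptic equations with variable ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel and Russ bounded the Schwarz rearrangement $u^*$ of a solution of a semilinear elliptic equation by the solution $v$ of a radial problem, and showed that $(1+\eta)u^*\le v$ for some unspecified $\eta>0$ if the domain is not a ball. We find the optimal size of $\eta$ in terms of the Fraenkel asymmetry $\alpha$ of the domain. It is $\alpha^{2+1/(1+s)}$ when the ellipticity function is of class $C^s$, for every $s\ge0$, and $\alpha^2$ when this function is constant. In particular, the exponent is $3$ for measurable ellipticity and $5/2$ for the Lipschitz matrix fields of Hamel and Russ. The domain is any open set of finite measure and the solutions are only weak. For equations with up to quadratic growth in the gradient, we also obtain a comparison with the rearranged source term, which had been left open.
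\end{abstract}

\tableofcontents

\section{Introduction and main results}

In what follows, $\Omega$ is a non-empty open subset of $\R^n$ of finite measure. We write $B_r$ for the ball of radius $r$ centered at $0$, $P_r$ for its perimeter, and $\Omega^*=B_R$ for the ball with the same measure as $\Omega$. If $F\in L^1(\Omega)$, then $\overline F$ is its mean value and $F^*$ is the radially nonincreasing function on $\Omega^*$ with the same distribution function as $F$ (no absolute value is taken). Radial functions are identified with their profiles.

Let $u\in H^1_0(\Omega)$, $u\ge0$, $u\not\equiv0$, be a weak solution of
\begin{equation}\label{equ}
-\dv(A(x)\nabla u)+H(x,u,\nabla u)=0\quad\hbox{in }\Omega.
\end{equation}
Here and below, lower-order terms are required to be integrable and test functions are taken in $H^1_0\cap L^\infty$. Hamel and Russ \cite{HR} constructed a radial problem in $\Omega^*$ whose solution $v$ satisfies $u^*\le v$, and even $(1+\eta)u^*\le v$ when $\Omega$ is not a ball. They assume that $\Omega$ is bounded and of class $C^2$, that $A$ is Lipschitz, and that $u\in C^1(\overline\Omega)$ is positive in $\Omega$ with nonzero gradient on $\partial\Omega$. Their constant $\eta$ depends on $\Omega$ in an unspecified way. Our aim is to remove these assumptions and to determine the best $\eta$ in terms of the Fraenkel asymmetry
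$$\alpha=\alpha(\Omega)=\min_{y\in\R^n}\frac{|\Omega\,\triangle\,(y+B_R)|}{|\Omega|}\in[0,2).$$

The standing assumptions are as follows. The matrix field $A$ is bounded and measurable, and
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge\Lambda(x)|\xi|^2,\qquad \lambda:=\essinf\Lambda>0,\qquad \kappa:=\lambda^{-1}\esssup\Lambda.
\end{equation}
There are $q\in[1,2]$, nonnegative functions $a,b\in L^\infty(\Omega)$ and $f\in L^2(\Omega)$ such that
\begin{equation}\label{hypH}
H(x,u,\nabla u)\ge-a(x)|\nabla u|^q+b(x)u-f(x)\quad\hbox{a.e. in }\Omega.
\end{equation}
These functions may depend on $u$: our $f$ is the function $f_u$ of \cite{HR}. We set $b_0=\essinf b$. Lastly, $f\ge0$ a.e.\ on $\{u=0\}$, a condition which is void if $u>0$. The symmetrized coefficients $\hL$ and $\ha$ are explicit radial functions, defined in Section~\ref{secdef}. They obey the constraints required in \cite{HR}:
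\begin{equation}\label{hats}
\lambda\le\hL\le\kappa\lambda,\qquad\int_{\Omega^*}\hL^{-1}=\int_\Omega\Lambda^{-1},\qquad\essinf a\le\ha\le\kappa^{q-1}\|a\|_\infty.
\end{equation}

The quantified estimates are stated for $n\ge2$, in either of two cases. Each case comes with a number $\ell\le2$.
\begin{itemize}
\item[(C)] The function $\Lambda$ is constant. Then $\ell=1$.
\item[(R$_s$)] For some $s\ge0$ and $K\ge1$ there is $\Gamma:\R^n\to[\lambda,\infty)$ such that $\Lambda|\xi|^2\le\Gamma|\xi|^2\le A\xi\cdot\xi$ a.e.\ in $\Omega$ and $\|\lambda^{-1}\Gamma(R\,\cdot)\|_{C^s(\R^n)}\le K$. Then $\ell=\alpha^{1/(1+s)}$.
\end{itemize}
Here $C^0$ stands for $L^\infty$, and $C^{k+\gamma}$ for $C^{k,\gamma}$ when $0<\gamma\le1$. Condition (R$_0$) always holds, with $K=\kappa$. If $A$ is Lipschitz, then (R$_1$) holds whatever $\Lambda$ is: take for $\Gamma$ a Lipschitz extension of the least eigenvalue of the symmetric part of $A$. We denote by $c_*$ positive constants depending only on $n$ in case (C), and only on $n,s,K$ in case (R$_s$).

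\subsection{Linear growth in the gradient}

\begin{theo}\label{th1}
Let $q=1$, and let $v\in H^1_0(\Omega^*)$ be the unique weak solution of
\begin{equation}\label{eqv}
-\dv(\hL\nabla v)=\ha\,|\nabla v|+f^*\quad\hbox{in }\Omega^*.
\end{equation}
Then $u^*\le v$. If $n\ge2$, $\overline f>0$ and {\rm(C)} or {\rm(R$_s$)} holds, then
\begin{equation}\label{add}
v(x)-u^*(x)\ \ge\ c_*\,\frac{\overline f\,R}{\lambda}\ \alpha^2\,\min\big(R-|x|,\,\ell R\big)\quad\hbox{a.e. in }\Omega^*.
\end{equation}
If in addition $f$ is bounded, then
\begin{equation}\label{mult}
(1+\eta)\,u^*\le v\quad\hbox{with}\quad\eta=c_*\,e^{-R\|a\|_\infty/\lambda}\,\frac{\overline f}{\|f\|_\infty}\ \alpha^2\ell.
\end{equation}
\end{theo}

The inequality $u^*\le v$ is \cite[Theorem~1.1]{HR} without its regularity assumptions. Its proof below is a version of the classical arguments of Talenti \cite{T76,T85} and of Alvino and Trombetti \cite{AT}. The new content lies in \eqref{add} and \eqref{mult}. In Talenti's setting, where $-\dv(A\nabla u)=f\ge0$, $A\ge\Id$ and $-\Delta v=f^*$, estimate \eqref{add} reads
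\begin{equation}\label{tal}
v(x)-u^*(x)\ge c(n)\,R^{1-n}\,\|f\|_{L^1(\Omega)}\,\alpha^2\,(R-|x|).
\end{equation}

The earlier versions of Talenti's inequality involving $\alpha$ that we know of concern the Laplacian. Kim \cite{K} for $f=1$, and Amato, Barbato, Masiello and Paoli \cite{ABMP} for $f\ge0$, obtained $\|v-u^*\|_\infty\ge c\,\alpha^3$ by a method of Hansen and Nadirashvili \cite{HN}. Acampora, Lamboley and Mazari-Fouquer \cite{ALM} recently proved that $\|v\|_{L^p}-\|u\|_{L^p}\ge c\,\alpha^2$ for $1\le p\le\infty$ and bounded $f\ge0$, by reduction to the sharp Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV}. They also control the asymmetry of $f$, which we do not address. Their bound in terms of $\alpha$ follows from \eqref{mult} when $n\ge2$. Estimate \eqref{tal} gives the exponent $2$ at every point up to the boundary, for all measurable $A$ and for unbounded $f$. Since no compactness is used, $c_*$ is computable.

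One idea in our proof is due to Guerra, Machado and Ramos \cite{GMR}: the deficit controls the oscillation of $|\nabla u|$ on the level sets as well as their isoperimetric deficit, and this allows asymmetry to be propagated from one level to another. Wang and Liu \cite{WL} gave a one-sided form of this propagation which needs no bound on the diameter. When $\Lambda$ varies, asymmetry is no longer preserved, because the level sets of a near-optimal solution move with normal speed proportional to $\Lambda$. We compare them with a front moving at that speed, and then extrapolate the shape of the front up to $\partial\Omega$.

\subsection{Up to quadratic growth in the gradient}

\begin{theo}\label{th2}
Let $1<q\le2$, and let $u$ and $f$ be bounded. There is $c_0\ge0$, depending only on $n,R,\lambda,\kappa,\|a\|_\infty,\|f\|_\infty,b_0$, and positive if $b_0>0$, with the following property. If $0\le\delta\le c_0\overline u$, every weak solution $v\in H^1_0(\Omega^*)$ of
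\begin{equation}\label{eqv2}
-\dv(\hL\nabla v)+\delta v=\ha\,|\nabla v|^q+f^*\quad\hbox{in }\Omega^*
\end{equation}
satisfies $u^*\le v$. It also satisfies \eqref{add} if $n\ge2$, $\overline f>0$ and {\rm(C)} or {\rm(R$_s$)} holds.
\end{theo}

For $\delta>0$, problem \eqref{eqv2} has exactly one solution in $H^1_0(\Omega^*)\cap L^\infty(\Omega^*)$, see \cite{BMP,BM}. In \cite[Theorem~1.5]{HR}, the source term of the radial problem is a function $\widehat f$ which need not be a rearrangement of $f$, and the possibility of using $f^*$ is left open. Theorem~\ref{th2} provides such a comparison, with its own value of $\delta$. It also improves the factor $\kappa^{2q-2}$ in the bound for $\ha$ to $\kappa^{q-1}$. The restriction $\delta\le c_0\overline u$ is optimal up to the value of $c_0$ (Remark~\ref{remdelta}). For comparisons with $\delta=0$, where the existence of $v$ has to be assumed, see \cite{ALT,FM}.

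\subsection{The optimal value of $\eta$}

The next statement covers the assumptions under which a uniform $\eta$ is obtained in \cite{HR}. These do not force $\overline f$ to be positive.

\begin{theo}\label{th3}
Let $n\ge2$ and $1\le q\le2$, let $v$ be as in Theorem~\ref{th1} or~\ref{th2}, and assume {\rm(C)} or {\rm(R$_s$)}. Suppose that $M^{-1}\le\Lambda\le M$, that $\|a\|_\infty+\|f\|_\infty\le M$, and that $b_0\ge M^{-1}$ if $q>1$. Suppose also that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\int_\Omega f\ge M^{-1}$;
\item[\rm(ii)] $u>0$ a.e., and $H(x,u,\nabla u)\le-h_0(x)+M(u+|\nabla u|+|\nabla u|^2)$ for some function $h_0$ with $0\le h_0\le M$ and $\int_\Omega h_0\ge M^{-1}$.
\end{itemize}
Then $(1+c\,\alpha^2\ell)\,u^*\le v$, where $c>0$ depends only on $n,R,M$, and on $s,K$ in case {\rm(R$_s$)}.
\end{theo}

With $h_0=-H(\cdot,0,0)$, condition (ii) follows from the quantitative assumptions of \cite[Theorem~1.3]{HR}. It also follows from those of \cite[Theorem~1.7]{HR} when the exponent of $|u|$ there is at least $1$. In these theorems one can therefore take
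$$\eta=c(n,|\Omega|,M)\ \alpha(\Omega)^{5/2},$$
the norm of $A$ being measured in $C^{0,1}(\overline\Omega)$. None of our exponents can be lowered, even for $H=-1$ and even with a different choice of $\hL$.

\begin{theo}\label{th4}
Let $n\ge2$ and $s\ge0$. There are a constant $C$, a family of smooth domains $\Omega$ converging smoothly to $B_1$ with $\alpha(\Omega)>0$, and smooth coefficients $A=A^T$ and $\Lambda\ge1/2$ satisfying \eqref{ell} and uniformly bounded in $C^s(\R^n)$, with the following property. Let $\hL$ be any radial function, bounded between positive constants, with $\int_{\Omega^*}\hL^{-1}=\int_\Omega\Lambda^{-1}$. Let $u\in H^1_0(\Omega)$ and $v\in H^1_0(\Omega^*)$ solve $-\dv(A\nabla u)=1$ and $-\dv(\hL\nabla v)=1$. Then
$$(1+\eta)\,u^*\le v\quad\Longrightarrow\quad\eta\le C\,\alpha^{2+1/(1+s)}.$$
For $A=\Id$ and $\hL=1$, a family of ellipsoids gives $\eta\le C\alpha^2$ in the same way.
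\end{theo}

This optimality concerns equations without absorption. When $b_0>0$, the freedom in the choice of $\delta$ gives an additional gain even in a ball (Remark~\ref{remdelta}).

\medskip\noindent{\bf Outline of the paper.} Section~\ref{sec2} contains the rearrangement inequalities, including the main geometric estimate, Lemma~\ref{key}. Theorem~\ref{th1} is proved in Section~\ref{sec3}, Theorems~\ref{th2} and~\ref{th3} in Section~\ref{sec4}, and Theorem~\ref{th4} in Section~\ref{sec5}.

\section{Rearrangement inequalities}\label{sec2}

We use the P\'olya--Szeg\H o and Hardy--Littlewood inequalities, the coarea formula, and the quantitative isoperimetric inequality \cite{FMP,FiMP}: for $n\ge2$ there is an explicit $c(n)>0$ such that
\begin{equation}\label{iso}
\Per(E)-P_r\ge c(n)\,r^{n-1}\alpha(E)^2\quad\hbox{whenever }|E|=|B_r|.
\end{equation}

\subsection{The symmetrized coefficients}\label{secdef}

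Let $F\in L^1(\Omega)$. By the Radon--Nikodym theorem, there is a unique $\av F\in L^1(\Omega^*)$ which is a Borel function of $u^*$ and satisfies
\begin{equation}\label{defav}
\int_\Omega F\,\theta(u)=\int_{\Omega^*}\av F\,\theta(u^*)\quad\hbox{for all bounded Borel }\theta:\R\to\R.
\end{equation}
This is the conditional expectation of $F$ given $u$, carried over to the ball. In particular, it satisfies the H\"older and Jensen inequalities, and $\av{F\theta(u)}=\av F\theta(u^*)$. It is a form of the pseudo-rearrangement of \cite{AT}. On a regular level set of a smooth $u$, it is the weighted average used in \cite{HNR,HR}. Following these papers, we set
$$\hL=\av{\Lambda^{-1}}^{-1},\qquad
\ha=\begin{cases}\hL^{q/2}\,\big\langle a^{\frac2{2-q}}\Lambda^{-\frac q{2-q}}\big\rangle^{\frac{2-q}2}&\hbox{if }q<2,\\[2pt] \hL\,\|a/\Lambda\|_\infty&\hbox{if }q=2.\end{cases}$$
The properties \eqref{hats} are immediate, except for the bounds on $\ha$ when $q<2$. These follow from
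$$\hL^{-\frac q{2-q}}\le\big\langle\Lambda^{-\frac q{2-q}}\big\rangle\le\lambda^{-\frac{2q-2}{2-q}}\,\hL^{-1},$$
where the first inequality is Jensen's.

Since $u^*\in H^1_0(\Omega^*)$, its profile is locally absolutely continuous on $(0,R]$ and vanishes at $R$. Let $\rho(t)$ be the radius of $\{u^*>t\}$. One has $\rho(u^*(r))=r$ outside the at most countably many intervals where $u^*$ is constant. Hence, for nonnegative Borel functions $\theta$ and $F$,
\begin{equation}\label{cv}
\int_0^{\esssup u}\theta(t)\,F(\rho(t))\,P_{\rho(t)}\,dt=\int_{\Omega^*}\theta(u^*)\,F(|x|)\,|\nabla u^*|.
\end{equation}
Moreover, $F(|x|)|\nabla u^*|$ vanishes a.e.\ on these intervals, so it is a.e.\ a function of $u^*$.

\subsection{Inequalities for the flux}

\begin{lem}\label{flux}
Let $h\in L^1(\Omega)$ be nonnegative a.e.\ on $\{u=0\}$ and such that $-\dv(A\nabla u)\le h$. Set $\phi(r)=\int_{B_r}\av h$ and $p(r)=\phi(r)/P_r$. Then $p\ge0$ and, a.e.\ in $\Omega^*$,
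\begin{equation}\label{fl}
\av{\Lambda|\nabla u|^2}\le p\,|\nabla u^*|,\qquad|\nabla u^*|\le p/\hL,\qquad\av{\Lambda|\nabla u|^2}\le p^2/\hL.
\end{equation}
\end{lem}

\begin{proof}
Let $\theta\ge0$ be bounded and Borel, with bounded support. The test function $\int_0^u\theta(t)\,dt$ gives
\begin{equation}\label{test}
\int_\Omega\theta(u)\,\Lambda|\nabla u|^2\le\int_0^\infty\theta(t)\Big(\int_{\{u>t\}}h\Big)dt=\int_0^\infty\theta(t)\,\phi(\rho(t))\,dt.
\end{equation}
Thus $\phi(\rho(t))\ge0$ for a.e.\ $t>0$. Taking one-sided limits, $\phi\ge0$ at the radius of each set $\{u^*>t\}$ with $t\ge0$, and of each set $\{u^*\ge t\}$ with $t>0$. On an interval where $u^*$ is constant, $\phi$ is an affine function of $|B_r|$, and it is nondecreasing if that constant is $0$. Therefore $\phi\ge0$ everywhere.

Since $\theta$ is arbitrary, \eqref{test} and \eqref{cv} give the first inequality in \eqref{fl}. By the coarea formula, the isoperimetric inequality and \eqref{cv},
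$$\int_\Omega\theta(u)|\nabla u|=\int_0^\infty\theta(t)\Per(\{u>t\})\,dt\ge\int_{\Omega^*}\theta(u^*)|\nabla u^*|,$$
that is, $\av{|\nabla u|}\ge|\nabla u^*|$. The Cauchy--Schwarz inequality then yields
$$|\nabla u^*|^2\le\av{\Lambda^{-1}}\av{\Lambda|\nabla u|^2}\le p\,|\nabla u^*|/\hL,$$
and the other two inequalities follow.
\end{proof}

From now on, $\phi$ and $p$ are associated with $h=a|\nabla u|^q-bu+f$, which is admissible by \eqref{equ} and \eqref{hypH}.

\begin{lem}\label{lemint}
One has $\av{a|\nabla u|^q}\le\ha\,(p/\hL)^q$ and, for $0\le r\le R$,
\begin{equation}\label{int}
\phi(r)\le\int_{B_r}\Big(\ha\,(p/\hL)^q+f^*-b_0\overline u\Big).
\end{equation}
\end{lem}

\begin{proof}
H\"older's inequality gives $\av{a|\nabla u|^q}\le\ha\,\hL^{-q/2}\av{\Lambda|\nabla u|^2}^{q/2}$, and the first claim follows from \eqref{fl}. Next, $\int_{B_r}\av f=\int_\Omega f\,\theta(u)$ for some $\theta$ with $0\le\theta\le1$ and $\int_\Omega\theta(u)=|B_r|$. Hence $\int_{B_r}\av f\le\int_{B_r}f^*$. Finally, $\int_{B_r}\av{bu}\ge b_0\int_{B_r}u^*\ge b_0\overline u\,|B_r|$.
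\end{proof}

\subsection{The gain due to asymmetry}

Let $g$ be a continuous function on $(0,R]$ such that $g\ge p$, and set
\begin{equation}\label{defz}
z(r)=\int_r^R\frac g{\hL}.
\end{equation}
By \eqref{fl}, the function $z-u^*$ is nonincreasing and nonnegative.

\begin{pro}\label{gain}
Let $n\ge2$ and assume {\rm(C)} or {\rm(R$_s$)}. For $0<d_1\le R/2$ and $0<r\le R$,
$$z(r)-u^*(r)\ge\frac{c_*}\lambda\ \alpha^2\,\min(R-r,\ell d_1)\,\min_{[R-d_1,R]}g.$$
\end{pro}

In case (R$_s$), replacing $\Lambda$ by $\Gamma$ leaves $p$ unchanged and decreases $z$. After this replacement and a scaling, we may assume that
$$R=1,\qquad1\le\Lambda\le K\hbox{ in }\R^n,\qquad\|\Lambda\|_{C^s(\R^n)}\le K.$$
In case (C) we may assume that $R=\Lambda=K=1$, and \emph{all the error terms $d^s$ and $d^{1+s}$ below are to be deleted}. Until the end of this section, constants depend only on $n,s,K$.

\begin{lem}\label{key}
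There are $d_0>0$ and $C$ with the following property. Let $0<d\le d_0$, assume that $g>0$ on $[1-d,1]$, and set
$$D=\int_{1-d}^1\Big(\frac1{\hL}-\frac{|(u^*)'|}g\Big)dr,\qquad\eps=\sqrt{D/d}+d^{1+s}.$$
Then $\alpha\le C\eps$.
\end{lem}

The integrand in $D$ is nonnegative by \eqref{fl}. We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition~\ref{gain}]
We may assume that $\alpha$, $1-r$ and the minimum of $g$ on $[1-d_1,1]$ are positive. Take $d=\min(1-r,c_1\ell d_1)$, with $c_1\le\min(1/2,d_0)$. Then $d\le\min(d_0,d_1)$, and $d^{1+s}\le c_1\alpha$ in case (R$_s$). If $c_1$ is small, Lemma~\ref{key} gives $D\ge c\,\alpha^2d$. It remains to note that
$$(z-u^*)(r)\ge(z-u^*)(1-d)\ge D\min_{[1-d,1]}g.\qedhere$$
\end{proof}

\subsection{Proof of Lemma~\ref{key}}

The number $d_0$ is decreased finitely many times in the proof. We use repeatedly that $\alpha\,|\Omega|\le2\,|\Omega\triangle B|$ for a ball $B$ of any radius. If $D>d/(2K)$, then $\eps\ge c$ and there is nothing to prove. So we assume that $D\le d/(2K)$, whence $D\le\eps$ and
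$$T:=\int_{1-d}^1\frac{|(u^*)'|}g\,dr\in\Big[\frac d{2K},\,d\Big].$$

\subsubsection*{Step 1: an approximate solution of $|\nabla w|=\Lambda^{-1}$}

Let $\theta(t)=1/g(\rho(t))$ for $0<t<u^*(1-d)$, and $\theta(t)=0$ otherwise. Set $w=\int_0^u\theta(t)\,dt$, extended by $0$ to $\R^n$. Then $w\in H^1(\R^n)$, $0\le w\le T$ and $w^*=\int_0^{u^*}\theta(t)\,dt$. In the shell $S=B_1\setminus B_{1-d}$ one has $|\nabla w^*|=|\nabla u^*|/g$ a.e., and $w^*=T$ in $B_{1-d}$. Since $p\le g$, \eqref{fl} gives
\begin{equation}\label{w}
\av{\Lambda|\nabla w|^2}\le|\nabla w^*|\le\hL^{-1},\qquad\int_S\big(\hL^{-1}-|\nabla w^*|\big)\le CD.
\end{equation}
For $0\le t<T$, let $E_t=\{w>t\}$, and let $\varrho(t)\in[1-d,1]$ be defined by $|E_t|=|B_{\varrho(t)}|$. Let $L=\{0<w<T\}$ and $L^*=\{0<w^*<T\}\subset S$. The gradients of $w$ and $w^*$ vanish a.e.\ outside $L$ and $L^*$ respectively. Expanding the square and using \eqref{defav} and \eqref{w}, we get
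$$\int_L\Lambda\big(|\nabla w|-\Lambda^{-1}\big)^2\le\int_{L^*}\big(|\nabla w^*|+\hL^{-1}\big)-2\int_L|\nabla w|\le CD-2\Big(\int_L|\nabla w|-\int_{L^*}|\nabla w^*|\Big).$$
By the coarea formula, this says that
$$\int_L\Lambda\big(|\nabla w|-\Lambda^{-1}\big)^2+2\int_0^T\big(\Per(E_t)-P_{\varrho(t)}\big)\,dt\le CD.$$
Set $e=(|\nabla w|-\Lambda^{-1})^+$. Since $|L|\le Cd$, the Cauchy--Schwarz inequality and \eqref{iso} yield
\begin{equation}\label{e}
\int_{\R^n}e\le C\sqrt{dD}\le C\eps,\qquad\int_0^T\alpha(E_t)^2\,dt\le CD.
\end{equation}
Moreover, \eqref{w} and the coarea formula for $w^*$ give, for $0\le t\le t'<T$,
\begin{equation}\label{vol}
\int_{E_t\setminus E_{t'}}\Lambda^{-1}\le\int_t^{t'}P_{\varrho(\sigma)}\,d\sigma+CD,\qquad|\Omega\setminus E_0|\le K\int_{\{w^*=0\}}\hL^{-1}\le CD.
\end{equation}

\subsubsection*{Step 2: choice of almost round level sets}

Let $m=\lceil1+s\rceil$, with $m=1$ in case (C). Divide $(0,T)$ into $2m$ equal intervals and apply \eqref{e} in every second one. This gives levels $T>t_1>\dots>t_m>0$, at mutual distances at least $cd$, and balls $B^i$ such that
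\begin{equation}\label{good}
|B^i|=|E_{t_i}|,\qquad|E_{t_i}\triangle B^i|\le C\eps\qquad(1\le i\le m).
\end{equation}
After a translation, $B^1=B_{r_1}$ with $r_1=\varrho(t_1)$. Since $|\Omega\setminus E_{t_1}|\le Cd$, we already have $\alpha\le C(\eps+d)$. This proves the lemma in case (R$_0$), and in all cases if $\eps\ge d$. From now on, $\eps\le d$, and either $s>0$ or (C) holds.

\subsubsection*{Step 3: a front issued from $B_{r_1}$}

In case (C), set $\Lambda_d=1$, $X(\tau,\nu)=(r_1+\tau)\nu$ and $G_\tau=B_{r_1+\tau}$. Otherwise, convolve $\Lambda$ at scale $d$ with a smooth compactly supported kernel whose moments of orders $1,\dots,\lceil s\rceil$ vanish. The resulting function $\Lambda_d$ satisfies
$$|\Lambda_d-\Lambda|\le Cd^s,\qquad|D^j\Lambda_d|\le C_j\mu_j,\quad\hbox{where }\mu_j=1+d^{s-j}\quad(j\ge0).$$
In particular $1/2\le\Lambda_d\le2K$. For $\nu\in\Sp$ and $|\tau|\le d$, let $(X,N)(\tau,\nu)\in\R^n\times\Sp$ solve
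\begin{equation}\label{ode}
\dot X=\Lambda_d(X)N,\qquad\dot N=-\nabla\Lambda_d(X)+\big(\nabla\Lambda_d(X)\cdot N\big)N,\qquad(X,N)(0,\nu)=(r_1\nu,\nu).
\end{equation}
These curves are the geodesics of the metric $\Lambda_d^{-2}dx^2$ normal to $\partial B_{r_1}$. We need three properties of them.

First, $\mu_i\mu_j\le3\mu_{i+j}$. Differentiating \eqref{ode}, we obtain by induction on $j$
\begin{equation}\label{time}
|\partial_\tau^jN|+|\partial_\tau^{j+1}X|\le C_j\mu_j\qquad(j\ge0).
\end{equation}

Second, let $\gamma=\min(s,1)$, so that $\mu_1\le2d^{\gamma-1}$ and $\mu_2\le2d^{\gamma-2}$. The matrices $U=D_\nu X$ and $V=d\,D_\nu N$ satisfy $|V(0)|\le Cd$ and
$$|\dot U|\le Cd^{\gamma-1}|U|+Cd^{-1}|V|,\qquad|\dot V|\le Cd^{\gamma-1}(|U|+|V|).$$
They are bounded for $|\tau|\le d$ by Gronwall's lemma. The second inequality then gives $|V|\le Cd^\gamma$, and the first gives $|U-U(0)|\le Cd^\gamma$. Thus $X(\tau,\cdot)$ is within $Cd^\gamma$ of the identity map of $\Sp$ in $C^1$. Also, $|X-\nu|\le Cd$ and $|N-\nu|\le Cd^\gamma$.

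Third, \eqref{ode} gives $\partial_\tau(U^TN)=(\nabla\Lambda_d\cdot N)\,U^TN$. Since $U^TN=0$ at $\tau=0$, it vanishes identically.

It follows that, for $d_0$ small, $X(\tau,\cdot)$ parametrizes the boundary of a smooth star-shaped set $G_\tau$. This boundary has outward normal $N$ and moves with normal speed $\Lambda_d$. Hence, in all cases, the sets $G_\tau$ increase and $G_0=B_{r_1}$. The map $X$ is a diffeomorphism from $(-d,d)\times\Sp$ onto $G_d\setminus\overline{G_{-d}}$, with Jacobian between two positive constants, and
\begin{equation}\label{front}
\int_{G_\tau\setminus G_0}\Lambda_d^{-1}=\int_0^\tau\Per(G_\sigma)\,d\sigma\qquad(0\le\tau\le d).
\end{equation}

\subsubsection*{Step 4: the level sets follow the front}

For $0\le\tau\le t_1$, write $F_\tau=E_{t_1-\tau}$. We claim that
\begin{equation}\label{follow}
|F_\tau\triangle G_\tau|\le C\eps.
\end{equation}

For a.e.\ $\nu$, the function $W(\sigma)=w(X(\sigma,\nu))$ is absolutely continuous on $[-d,d]$, with
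$$|W'|\le\Lambda_d|\nabla w|\le1+Cd^s+Ce(X).$$
Let $I(\nu)$ be the measure of $\{\sigma\in(-d,0):W(\sigma)\le t_1\}$, and let $J(\nu)=\int_{-d}^de(X(\sigma,\nu))\,d\sigma$. By \eqref{e} and \eqref{good},
$$\int_{\Sp}(I+J)\le C\,|B_{r_1}\setminus E_{t_1}|+C\int_{\R^n}e\le C\eps.$$
If $I(\nu)<d$, then $W\ge t_1$ at some point of $[-I(\nu),0]$. Therefore
$$W(\sigma)\ge t_1-\sigma-C\big(I+J+d^{1+s}\big)\qquad(0\le\sigma\le d).$$
This also holds if $I(\nu)=d$, because $W\ge0$ and $t_1\le d$. So the set of $\sigma\in(0,\tau)$ where $W(\sigma)\le t_1-\tau$ has measure at most $C(I+J+d^{1+s})$. Integrating in $\nu$, and using $|G_0\setminus F_\tau|\le|G_0\setminus F_0|\le C\eps$, we get
\begin{equation}\label{half}
|G_\tau\setminus F_\tau|\le C\eps.
\end{equation}

Now let $\zeta=\sup_{0\le\tau\le t_1}|F_\tau\setminus G_\tau|<\infty$. We have $|G_\tau|\ge|F_\tau|-\zeta$, and both volumes are bounded below. The isoperimetric inequality thus gives $\Per(G_\tau)\ge P_{\varrho(t_1-\tau)}-C\zeta$. Comparing \eqref{vol} with \eqref{front}, we find
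$$\int_{F_\tau}\Lambda^{-1}-\int_{G_\tau}\Lambda^{-1}\le|F_0\setminus G_0|+CD+Cd^{1+s}+Cd\,\zeta\le C\eps+Cd\,\zeta.$$
The left-hand side is at least $K^{-1}|F_\tau\setminus G_\tau|-|G_\tau\setminus F_\tau|$. By \eqref{half}, $\zeta\le C\eps+Cd\,\zeta$. For $d_0$ small, this proves \eqref{follow}.

Since $F_{t_1}=E_0$, \eqref{follow} and \eqref{vol} imply
\begin{equation}\label{last}
|\Omega\triangle G_{t_1}|\le C\eps.
\end{equation}
In case (C), the set $G_{t_1}$ is a ball and the lemma is proved.

\subsubsection*{Step 5: extrapolation of roundness}

If $|y|+|r-1|\le1/4$, then
\begin{equation}\label{equiv}
C^{-1}\,|G_\tau\triangle(y+B_r)|\le\big\|\,|X(\tau,\cdot)-y|^2-r^2\,\big\|_{L^1(\Sp)}\le C\,|G_\tau\triangle(y+B_r)|.
\end{equation}
Indeed, both sets are star-shaped with radial functions in $[3/4,5/4]$. On this interval, $\sigma\mapsto|\sigma\nu-y|^2$ has derivative in $[1,3]$. Finally, $\nu\mapsto X/|X|$ is a diffeomorphism of $\Sp$ which is $C^1$-close to the identity.

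Let $\Pi_\tau$ be the orthogonal projection in $L^2(\Sp)$ onto the span of $1,X_1(\tau,\cdot),\dots,X_n(\tau,\cdot)$. The Gram matrix of these functions is within $Cd$ of a fixed invertible matrix. Hence $\Pi_\tau$ is uniformly bounded on $L^1(\Sp)$. Since $|X|^2=1+O(d)$, we can write
$$Q(\tau,\cdot):=(\Id-\Pi_\tau)|X(\tau,\cdot)|^2=|X(\tau,\cdot)-y(\tau)|^2-r(\tau)^2,\qquad|y(\tau)|+|r(\tau)-1|\le Cd.$$

Set $\tau_i=t_1-t_i$ and $B^i=y_i+B_{r_i}$. By \eqref{good} and \eqref{follow}, $|G_{\tau_i}\triangle B^i|\le C\eps\le Cd$. Thus $B^i$ is close to $B_1$, and \eqref{equiv} applies to it. Since $Q(\tau_i,\cdot)=(\Id-\Pi_{\tau_i})(|X-y_i|^2-r_i^2)$, we obtain
$$\|Q(\tau_i,\cdot)\|_{L^1(\Sp)}\le C\eps\qquad(1\le i\le m).$$

By \eqref{time}, $|\partial_\tau^jX|\le C_j\mu_j'$, where $\mu_j'=1+d^{1+s-j}$ again satisfies $\mu_i'\mu_j'\le3\mu_{i+j}'$. The function $Q$ is obtained from $X$ by sums, products, integrations in $\nu$ and inversion of the Gram matrix. Therefore $|\partial_\tau^mQ|\le C\mu_m'\le Cd^{1+s-m}$. The $m$ nodes $\tau_i$ and the point $t_1$ lie in $[0,d]$, and the nodes are at mutual distances at least $cd$. Lagrange's interpolation formula with remainder gives, for every $\nu$,
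$$|Q(t_1,\nu)|\le C\sum_{i=1}^m|Q(\tau_i,\nu)|+Cd^{1+s}.$$
Hence $\|Q(t_1,\cdot)\|_{L^1(\Sp)}\le C\eps$. By \eqref{equiv}, $G_{t_1}$ differs from a ball by a set of measure at most $C\eps$. Together with \eqref{last}, this proves Lemma~\ref{key}.\qed

\section{Linear growth: proof of Theorem~\ref{th1}}\label{sec3}

We shall use the weak maximum principle \cite[Theorem~8.1]{GT} in the following form. If $\mathbf B$ is a bounded vector field, $\delta\ge0$ and $W\in H^1_0(\Omega^*)$, then
\begin{equation}\label{mp}
-\dv(\hL\nabla W)-\mathbf B\cdot\nabla W+\delta W\le0\quad\Longrightarrow\quad W\le0.
\end{equation}
It implies uniqueness for \eqref{eqv}, since the difference of two solutions solves a linear equation with bounded drift.

\subsubsection*{Step 1: construction of $v$}

Let $\psi$ be the continuous solution on $[0,R]$ of the linear Volterra equation
$$\psi(r)=\int_0^r\frac{\ha}{\hL}\,\psi+\int_{B_r}f^*.$$
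By \eqref{int}, $\phi$ is a subsolution of this equation. Gronwall's lemma gives
\begin{equation}\label{psi}
0\le\phi(r)\le\psi(r)\le e^{R\|a\|_\infty/\lambda}\int_{B_r}|f^*|.
\end{equation}
Set $g(r)=\psi(r)/P_r\ge p(r)$, and define $z$ by \eqref{defz}. Since $f\in L^2$, we have $g\le Cr^{1-n/2}$, so $z\in H^1_0(\Omega^*)$. Since $\psi(0)=0$,
$$-\dv(\hL\nabla z)=\psi'/P_r=\ha\,|\nabla z|+f^*$$
in the weak sense. Thus $z=v$, and $u^*\le v$.

\subsubsection*{Step 2: the quantified inequalities}

Since $\psi\ge0$, we have $\psi(r)\ge\int_{B_r}f^*\ge\overline f\,|B_r|$, that is, $g(r)\ge\overline f\,r/n$. Proposition~\ref{gain} with $d_1=R/2$ gives \eqref{add}. If $f$ is bounded, \eqref{psi} yields
$$u^*(r)\le v(r)\le e^{R\|a\|_\infty/\lambda}\,\frac{\|f\|_\infty R}{n\lambda}\,(R-r).$$
Since $\min(R-r,\ell R)\ge\ell\,(R-r)/2$, inequality \eqref{mult} follows.\qed

\section{General growth: proofs of Theorems~\ref{th2} and~\ref{th3}}\label{sec4}

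\subsection{Proof of Theorem~\ref{th2}}

\subsubsection*{Step 1: bounds on $u$ and on the flux}

Let $M_0=\|a\|_\infty+\|f\|_\infty$. From $|\nabla u|^q\le1+|\nabla u|^2$ and the first inequality in \eqref{fl},
$$\phi'\le\lambda^{-1}\|a\|_\infty\,|(u^*)'|\,\phi+(M_0-b_0u^*)P_r\quad\hbox{a.e. in }(0,R).$$
The function $E=\exp(\|a\|_\infty u^*/\lambda)$ is absolutely continuous on $[0,R]$, because $u$ is bounded. It satisfies
$$(E\phi)'\le E\,(M_0-b_0u^*)P_r.$$
Since $\phi(0)=0$ and $\phi\ge0$, this forces $b_0\|u\|_\infty\le M_0$. It also gives $\phi(r)\le M_0\,e^{\|a\|_\infty\|u\|_\infty/\lambda}|B_r|$. Hence $p$ is bounded. If $b_0>0$, the bound depends only on the quantities listed in the theorem.

\subsubsection*{Step 2: a Lipschitz subsolution above $u^*$}

Set
$$g(r)=\frac1{P_r}\int_{B_r}\Big(\ha\,(p/\hL)^q+f^*-\frac{b_0\overline u}2\Big),$$
and define $z$ by \eqref{defz}. By \eqref{int} and by $\int_{B_r}f^*\ge\overline f\,|B_r|$ respectively,
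\begin{equation}\label{g}
g(r)\ge p(r)+\frac{b_0\overline u\,r}{2n},\qquad g(r)\ge\Big(\overline f-\frac{b_0\overline u}2\Big)\frac rn.
\end{equation}
Thus $g\ge p$ and, adding the two inequalities, $g(r)\ge\overline f\,r/(2n)$. By Step~1, $g$ is bounded, so $z$ is Lipschitz and $u^*\le z\le C_1(R-r)$. If $b_0>0$, the constant $C_1$ depends only on the listed quantities.

Take $c_0=b_0/(2C_1R)$ and $0\le\delta\le c_0\overline u$. Then $\delta z\le b_0\overline u/2$. Since $|\nabla z|=g/\hL\ge p/\hL$,
$$-\dv(\hL\nabla z)+\delta z=\ha\,(p/\hL)^q+f^*-\frac{b_0\overline u}2+\delta z\le\ha\,|\nabla z|^q+f^*.$$

\subsubsection*{Step 3: conclusion}

Let $v$ solve \eqref{eqv2}. By convexity,
$$\ha\,|\nabla z|^q-\ha\,|\nabla v|^q\le\mathbf B\cdot\nabla(z-v),\qquad\mathbf B=q\,\ha\,|\nabla z|^{q-2}\nabla z,$$
with $\mathbf B=0$ where $\nabla z=0$. The field $\mathbf B$ is bounded, so \eqref{mp} applies to $z-v$ and gives $u^*\le z\le v$. Proposition~\ref{gain} with $d_1=R/2$ then gives \eqref{add}.\qed

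\begin{rem}\label{remdelta}
The first inequality in \eqref{g} also gives $v-u^*\ge b_0\overline u\,(R^2-|x|^2)/(4n\kappa\lambda)$, whatever the shape of $\Omega$.

The factor $\overline u$ in the bound for $\delta$ is needed. Let $\Omega=B_1$, $\Lambda=b=f=1$ and $a=0$. Let $A=k\Id$ in $B_{1-1/k}$ and $A=\Id$ elsewhere, and let $u$ solve $-\dv(A\nabla u)+u=1$. Then $u=u^*$, and $\overline u\to0$ as $k\to\infty$. The slopes of $u$ and $v$ at $r=1$ are $-(1-\overline u)/n$ and $-(1-\delta\overline v)/n$. So $u^*\le v$ forces $\delta\overline v\le\overline u$. Since $\delta\overline v\ge c(n)\min(\delta,1)$, this means that $\delta\le C(n)\overline u$ for large $k$.
\end{rem}

\subsection{Proof of Theorem~\ref{th3}}

Constants now depend only on $n,R,M$, and on $s,K$ in case (R$_s$). For every $q\in[1,2]$, the previous proofs provide a function $g\ge p$ such that $g(r)\ge\overline f\,r/(2n)$, $z\le v$ and $u^*(r)\le C(R-r)$. They also give $p\le C$, whence $\phi'\le C$ by Lemma~\ref{lemint}. By Proposition~\ref{gain}, it is enough to show that $g\ge c$ on $[R-d_1,R]$ for some constants $c,d_1>0$. This is clear in case (i).

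In case (ii), apply Lemma~\ref{flux} with $h=-H(\cdot,u,\nabla u)$, and call $\Phi$ the resulting flux. By \eqref{hypH}, $0\le\Phi\le\phi\le C$. Define $r_0$ by $|B_{r_0}|=1/(2M^2)$. Then $r_0<R$, because $M|\Omega|\ge\int_\Omega h_0\ge M^{-1}$. On $[r_0,R]$, \eqref{fl} gives
$$\av{|\nabla u|}+\av{|\nabla u|^2}\le C\Phi,\qquad u^*(r)\le C\int_r^R\Phi.$$
Integrating the inequality in (ii), we get for $r_0\le r\le R$
$$\Phi(r)+\int_{B_R\setminus B_r}\av{h_0}\le\Phi(R)+C\int_r^R\Phi.$$
By Gronwall's lemma, the right-hand side is at most $C\Phi(R)$. At $r=r_0$, the left-hand side is at least $M^{-1}-M|B_{r_0}|=1/(2M)$. Hence $\phi(R)\ge\Phi(R)\ge c$. Since $\phi'\le C$, the required lower bound for $g\ge\phi/P_r$ near $R$ follows.\qed

\section{Optimality: proof of Theorem~\ref{th4}}\label{sec5}

\subsubsection*{Step 1: the domain and the solution}

Write $r=|x|$, $e_r=x/r$ and $Y=(x_1^2-x_2^2)/r^2$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-1/2,\infty)$. For $0<d\le1/4$ and a small fixed $c_2>0$, set $\eps=c_2d^{1+s}$ and
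$$u(x)=\frac{1-r^2}{2n}+\frac\eps n\,\chi\Big(\frac{r-1}d\Big)Y.$$
Then $-n\nabla u/r=\beta e_r+\xi$, where
$$\beta=1-\frac\eps{dr}\,\chi'\Big(\frac{r-1}d\Big)Y,\qquad\xi=-\frac\eps r\,\chi\Big(\frac{r-1}d\Big)\nabla Y\ \perp\ e_r.$$
For $c_2$ small, $|\beta-1|\le1/4$ and $|\xi|\le1/8$. The function $u$ then decreases along rays, and
$$\Omega:=\{u>0\}=\{r^2<1+2\eps Y\}.$$
These domains converge smoothly to $B_1$ as $d\to0$, and $\alpha\le C\eps$. A ball $y+B_R$ realizing $\alpha$ satisfies $|y|+|R-1|\le C\eps$. Its radial function differs from that of $\Omega$ by $\eps Y-(R-1)-y\cdot e_r+O(\eps^2)$. Since $Y$ is orthogonal on $\Sp$ to the affine functions, $\alpha\ge c\,\eps$ for small $d$.

\subsubsection*{Step 2: the coefficients}

Let $k(r)\in[1/2,1]$ be smooth, equal to $1$ near $0$ and to $1/2$ for $r\ge1/2$. Define $A$ and $\Lambda$ in $\R^n$ by
$$A^{-1}=\beta\,e_r\otimes e_r+e_r\otimes\xi+\xi\otimes e_r+k(r)\,(\Id-e_r\otimes e_r),\qquad\Lambda^{-1}=\beta+4|\xi|^2.$$
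For $r\le1-d$, we have $\beta=\Lambda=1$ and $\xi=0$, so the eigenvalues of $A^{-1}$ lie in $[1/2,1]$. For $r>1-d$ and $y\perp e_r$,
$$A^{-1}(te_r+y)\cdot(te_r+y)=\beta t^2+2t\,\xi\cdot y+\tfrac12|y|^2,\qquad|2t\,\xi\cdot y|\le4|\xi|^2t^2+\tfrac14|y|^2.$$
Hence $\frac14\Id\le A^{-1}\le\Lambda^{-1}\Id$ everywhere, which gives \eqref{ell} with $\Lambda\ge1/2$. The derivatives of order $j\ge0$ of $\beta-1$ and $\xi$ are $O(d^{s-j})$. So $A$ and $\Lambda$ are bounded in $C^s(\R^n)$, uniformly in $d$. Finally, $A^{-1}e_r=\beta e_r+\xi$ means that $A\nabla u=-x/n$. Therefore $-\dv(A\nabla u)=1$.

\subsubsection*{Step 3: the upper bound for $\eta$}

For a continuous function $F$ on $\overline{\Omega^*}$, set
$$\mathcal L(F)=4\pi F(0)\ \hbox{ if }n=2,\qquad\mathcal L(F)=n(n-2)\int_{\Omega^*}\frac F{r^2}\ \hbox{ if }n\ge3.$$
This functional is linear and order preserving. Since $-n\,\partial_rv/r=\hL^{-1}$, an integration by parts along rays gives
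$$\mathcal L(v)=\int_{\Omega^*}\hL^{-1}=\int_\Omega\Lambda^{-1}\le\int_\Omega\beta+C\eps^2d.$$
The last inequality holds because $|\xi|\le C\eps$, and $\xi=0$ in $B_{1-d}$.

In the same way, $\beta=-n\,\partial_ru/r$. So $\int_\Omega\beta$ equals $4\pi\max u$ if $n=2$, and $n(n-2)\int_\Omega u/r^2$ if $n\ge3$. By the Hardy--Littlewood inequality, $\mathcal L(u^*)\ge\int_\Omega\beta\ge c$. If $(1+\eta)u^*\le v$, we conclude that
$$\eta\le\frac{\mathcal L(v)-\mathcal L(u^*)}{\mathcal L(u^*)}\le C\eps^2d\le C\alpha^{2+1/(1+s)}.$$

\subsubsection*{Step 4: constant ellipticity}

Let $A=\Id$, and let $\Omega$ be the ellipsoid with semi-axes $(a_i)=(e^\eps,e^{-\eps},1,\dots,1)$. Its radial function is $1+\eps Y+O(\eps^2)$, so $\alpha\ge c\,\eps$ as in Step~1. The solution is $u=(1-\sum x_i^2/a_i^2)/(2\sum a_i^{-2})$. Hence $v/u^*=n^{-1}\sum a_i^{-2}=1+O(\eps^2)$ in $B_1$.\qed

\end{document}
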